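# Frankl's triangle problem beyond the Hoffman bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus, Golubev and Lifshitz used their high-dimensional Hoffman bound to find the largest family of $2k$-subsets of $[n]$ with no expanded triangle when $3k\le n\le 4k-1$. We remove the upper restriction on $n$ for all $k$ above an absolute constant. Together with the theorem of Keevash and Sudakov for fixed $k$, this determines the Turán number for all but finitely many pairs $(n,k)$. The answer is not always the one conjectured by Frankl: for every large even $k$ it is larger by exactly one at some $n\sim(8+4\sqrt2)k$. For large $k$ and all $n\ge 4k$ we also describe every triangle-free family of density at least $1/2$.

## 1. Introduction

A *triangle* in $\binom{[n]}{2k}$ is a triple $\{P\cup Q,P\cup R,Q\cup R\}$, where $P,Q,R$ are disjoint $k$-sets. Equivalently, it consists of three $2k$-sets whose symmetric difference is empty. For $n\ge3k$, let $\mathrm{ex}(n,k)$ be the largest size of a triangle-free family in $\binom{[n]}{2k}$.

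Given $S\subseteq[n]$, call a $2k$-set $A$ *odd* or *even* according to the parity of $|A\cap S|$. Every triangle has zero or two odd members, so the family $\mathcal B_S$ of odd sets is triangle-free. Note that $\mathcal B_S=\mathcal B_{[n]\setminus S}$. Put
$$b(n,k)=\max_S|\mathcal B_S|.$$
Choosing $S$ at random shows that $b(n,k)\ge\frac12\binom n{2k}$.

### Previous results

* Frankl [5] proved that $\mathrm{ex}(n,k)\le(\frac12+O(1/n))\binom n{2k}$. He conjectured that some $\mathcal B_S$ is always extremal (see [6]).
* Keevash and Sudakov [6] proved that for each fixed $k$ and all $n\ge n_0(k)$, we have $\mathrm{ex}(n,k)=b(n,k)$ and every extremal family is some $\mathcal B_S$.
* Filmus, Golubev and Lifshitz [4] proved, as the main application of their hypergraph Hoffman bound, that
$$\mathrm{ex}(n,k)\le\frac{2k}{\min(n,4k-1)}\binom n{2k}.\tag{1}$$
This is attained by the star $\mathcal B_{\{1\}}$ for $3k\le n\le4k-1$, and by $\mathcal B_{\{1,2\}}$ for $n=4k$.

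I know of no earlier exact result covering the range $4k<n<n_0(k)$.

### New results

The answer involves one more construction. Define
$$\mathcal B_S^+=\begin{cases}\mathcal B_S\cup\Big(\{S,[n]\setminus S\}\cap\binom{[n]}{2k}\Big)&k\text{ even},\\ \mathcal B_S&k\text{ odd}.\end{cases}$$
This family is triangle-free. Indeed, suppose that $k$ is even and $|S|=2k$. The other two members of a triangle through $S$ meet $S$ in exactly $k$ points, so they are not in $\mathcal B_S^+$. The same applies to $[n]\setminus S$.

Let
$$D_n=\binom{2k}k\binom{n-2k}k.$$
Each $2k$-set lies in $D_n/2$ triangles.

**Theorem 1 (structure).** There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and all $n\ge4k$. If $\mathcal F\subseteq\binom{[n]}{2k}$ is triangle-free and
$$|\mathcal F|\ge\frac12\binom n{2k}-10^{-5}D_n,$$
then $\mathcal F\subseteq\mathcal B_S^+$ for some $S$. The statement becomes false if $10^{-5}$ is replaced by $1/2$.

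Call $(n,k)$ *exceptional* if $k$ is even and $b(n,k)$ is attained by a set $S$ of size $2k$.

**Theorem 2 (exact value).** For all but finitely many pairs $(n,k)$ with $n\ge3k$, including all those with $k\ge k_0$,
$$\mathrm{ex}(n,k)=\begin{cases}b(n,k)+1&\text{if $(n,k)$ is exceptional},\\ b(n,k)&\text{otherwise}.\end{cases}$$
For such pairs with $n\ge4k$, every extremal family is some $\mathcal B_S^+$.

**Theorem 3 (exceptions).** For every sufficiently large even $k$ there is an $n$ such that $(n,k)$ is exceptional. Every such $n$ satisfies $n=(8+4\sqrt2+o(1))k$.

Thus Frankl's conjecture, read as a statement about all $n$, fails infinitely often. For a small example take $k=2$ and $n=14$. The values of $|\mathcal B_S|$ for $|S|=1,\dots,7$ are $286,440,506,520,510,496,490$, while $|\mathcal B_S^+|=521$ when $|S|=4$.

These results extend the theorem of [4] on Frankl's problem; they do not alter the general Hoffman inequality of [4]. I have not computed $k_0$, and the finitely many remaining pairs are not settled here.

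### Outline

We prove Theorem 1 by induction on $n$. At $n=4k$, the slack in the Hoffman bound controls the failure probability of a linearity test, so $\mathcal F$ is close to some $\mathcal B_S$. For $n>4k$ we delete a vertex and apply the induction hypothesis. As in the stability method of [6], we then show that imperfections are too costly. One set outside $\mathcal B_S^+$ forces the loss of $\Omega(D_n)$ odd sets, whereas $\mathcal B_S$ exceeds half of all sets by only $o(D_n)$. The induction hypothesis is exact, so errors do not accumulate as $n$ grows.

## 2. Preliminaries

Unless stated otherwise, $k$ is large, $n\ge4k$, $N=n-2k$ and $D=D_n$. **All asymptotic notation refers to $k\to\infty$ and is uniform in $n$ and in all other data.** We write $\mu$ for density in $\binom{[n]}{2k}$. Inner products use uniform probability measures, and $0^0=1$.

Let $\theta_n=D_n/\binom n{2k}$. Stirling's formula gives $\theta_{4k}\sim\sqrt{2/(\pi k)}$. For $n>4k$,
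$$\frac{\theta_{n-1}}{\theta_n}=\frac{(N-k)(N+2k)}{N^2}=1+\frac{k(n-4k)}{N^2}.\tag{2}$$
So $\theta_n$ decreases with $n$. It is also the probability that a random $2k$-set meets a fixed $2k$-set in exactly $k$ points. A union bound therefore gives
$$\theta_n\le\binom{2k}k(2k/n)^k\le(8k/n)^k.\tag{3}$$
Using $\theta_n\le\theta_{4k}$ for $n\le16k$ and (3) otherwise, we get $\theta_n=o(k/n)$.

### Krawtchouk polynomials

Let $\kappa_r^L(s)=\mathbb E(-1)^{|R\cap S|}$, where $S$ is a fixed $s$-subset of $[L]$ and $R$ is a uniformly random $r$-subset. Then
$$\binom Lr\kappa_r^L(s)=[z^r](1-z)^s(1+z)^{L-s},\qquad \mu(\mathcal B_S)=\frac{1-\kappa_{2k}^n(|S|)}2.$$
We have $\kappa_r^L(s)=\kappa_s^L(r)$ and $\kappa_r^L(L-s)=(-1)^r\kappa_r^L(s)$. Summing over the $L$ sets $S\triangle\{i\}$ gives the recurrence
$$(L-s)\kappa_r^L(s+1)+s\,\kappa_r^L(s-1)=(L-2r)\kappa_r^L(s).\tag{4}$$

**Lemma 4.** Let $1\le r\le L/2$ and $0\le s\le L/2$.

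* (a) $|\kappa_r^L(s)|\le e^{-rs/(2L)}$.
* (b) $\kappa_r^L(s)=(1-2r/L)^s+o(1)$ as $r\to\infty$, uniformly in $L$ and $s$.
* (c) If $0<\omega\le1$ and $L-2s\ge(L-r)\omega+r/\omega$, then $\kappa_r^L(s)\ge\omega^r$.

*Proof.* (a) The hypergeometric variable $|R\cap S|$ is distributed as a sum of independent Bernoulli variables [10], with parameters $p_i$, say. Its variance is
$$\sum_i p_i(1-p_i)=\frac{rs(L-r)(L-s)}{L^2(L-1)}\ge\frac{rs}{4L}.$$
Now $|\kappa_r^L(s)|=\prod_i|1-2p_i|\le\exp\big(-2\sum_i p_i(1-p_i)\big)$.

(b) Write $\kappa=\kappa_r^L$. By (4),
$$\kappa(i+1)-(1-2r/L)\kappa(i)=\frac iL\big(\kappa(i+1)-\kappa(i-1)\big).$$
The set $R$ meets a given pair of points with probability at most $2r/L$, so $|\kappa(i+1)-\kappa(i-1)|\le4r/L$. Put $y=rs/L$. Summing over $i<s$ bounds the error in (b) by $2rs^2/L^2=2y^2/r$. This suffices if $y\le r^{1/4}$. Otherwise both $|\kappa(s)|$ and $(1-2r/L)^s$ are at most $e^{-y/2}=o(1)$.

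(c) Put $a_i=\kappa_i^L(s)$. By symmetry and (4), $(L-i)a_{i+1}=(L-2s)a_i-ia_{i-1}$. Since $\omega\le1$, the hypothesis gives $L-2s\ge(L-i)\omega+i/\omega$ for all $i\le r$. Starting from $a_0=1$, induction gives $a_{i+1}\ge\omega a_i>0$ for $0\le i<r$. ∎

Taking $\omega=\sqrt{2k/N}$ in (c), we obtain
$$\kappa_{2k}^n(s)<0\quad\Longrightarrow\quad|n-2s|<2\sqrt{2kN}.\tag{5}$$

### Eigenvalues

**Lemma 5.** Let $a\in\{2k-1,2k\}$ and $N\ge2k$. Let $T$ be the random walk on the $a$-subsets of an $(a+N)$-set that replaces $k$ random elements by $k$ random non-elements. Its eigenvalues on functions of mean zero are
$$\lambda_j=(1/2-k/N)^j+o(1),\qquad1\le j\le a,$$
uniformly in $j$ and $N$.

*Proof.* The eigenvalue formula for the Johnson scheme (Delsarte [3]; see also [1]) gives
$$\lambda_j=\sum_{h=0}^j(-1)^h\binom jh\frac{\binom{a-j}{k-h}\binom{N-j}{k-h}}{\binom ak\binom Nk}=\sum_{h=0}^j(-1)^h\frac{\Pr(X=h)\Pr(Y=h)}{\binom jh}.$$
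Here $X$ and $Y$ count how many of $j$ marked points lie in a random $k$-subset of an $a$-set and of an $N$-set, respectively.

We have $\Pr(X=0)\le2^{-j}$, $\Pr(Y=j)\le2^{-j}$, and $\binom jh\ge j$ for $0<h<j$. Hence $|\lambda_j|\le2^{1-j}+1/j$, and it suffices to treat each fixed $j$. For fixed $j$,
$$\Pr(X=h)=\tbinom jh2^{-j}+o(1),\qquad\Pr(Y=h)=\tbinom jh(k/N)^h(1-k/N)^{j-h}+o(1).$$
The binomial theorem finishes the proof. ∎

## 3. Odd families barely exceed one half

The next estimate is a bound on the least eigenvalue of the distance-$2k$ graph of the cube; see [9] for other such bounds. What we need is a comparison with $D_n$ that is uniform in $n$.

**Proposition 6.** $b(n,k)\le\frac12\binom n{2k}+o(D_n)$.

*Proof.* Put $x=2k/N\in(0,1]$ and $x_k=1-\sqrt{(\ln k)/(2k)}$.

**Case 1: $x\ge x_k$.** Here $\tau=n-4k=2k(1-x)/x$ satisfies $\tau^2\le(2+o(1))k\ln k$. By (2),
$$\theta_n\ge\theta_{4k}\exp\Big(-\sum_{i=1}^{\tau}\frac i{4k}\Big)\ge k^{-3/4-o(1)}.$$
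By (1), $\mu(\mathcal B_S)-\frac12\le\frac1{8k-2}=o(\theta_n)$ for every $S$.

**Case 2: $x<x_k$.** Suppose that $K=\binom n{2k}\kappa_{2k}^n(s)$ is negative. We must show that $|K|=o(D)$. Put $\omega=\sqrt x$ and $s_\pm=N(1\pm\omega)^2/2$. Then $s_-+s_+=n$, and $s_-<s<s_+$ by (5).

On the circle $|z|=\omega$, the numbers $X=|1-z|^2$ and $Y=|1+z|^2$ have constant sum $(1-\omega)^2+(1+\omega)^2$. Subject to this constraint, $X^{s_-}Y^{s_+}$ is largest when $X:Y=s_-:s_+$, that is, at $X=(1-\omega)^2$ and $Y=(1+\omega)^2$. The same maximum bounds $X^{s_+}Y^{s_-}$. It therefore bounds $X^sY^{n-s}$, which is a weighted geometric mean of these two products. Cauchy's coefficient estimate gives
$$|K|\le\omega^{-2k}(1-\omega)^{s_-}(1+\omega)^{s_+}=e^{k\phi(x)},$$
where
$$\phi(x)=-\ln x+\frac{(1-\omega)^2\ln(1-\omega)+(1+\omega)^2\ln(1+\omega)}x=-\ln x+3-\sum_{i\ge1}\frac{x^i}{i(i+1)(2i+1)}.$$
On the other hand, Stirling's formula gives $D=\Omega(1/k)\,e^{k\psi(x)}$, where
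$$\psi(x)=\ln\frac8x-\Big(\frac2x-1\Big)\ln\Big(1-\frac x2\Big)=\ln\frac8x+1-\sum_{i\ge1}\frac{x^i}{i(i+1)2^i}.$$
Thus $|K|/D=O(k)\,e^{-k\gamma(x)}$, where
$$\gamma(x)=\psi(x)-\phi(x)=\ln8-2+\sum_{i\ge1}a_i\frac{x^i}i,\qquad a_i=\frac1{i+1}\Big(\frac1{2i+1}-\frac1{2^i}\Big).$$

The closed forms give $\phi(1)=\psi(1)=\ln16$, so $\gamma(1)=0$. Also $\sum_{i\ge1}a_i=0$, because
$$\sum_{i\ge1}\frac1{(i+1)(2i+1)}=\sum_{i\ge1}\frac1{(i+1)2^i}=2\ln2-1.$$
Since $a_1=-1/12$, it follows that
$$-\gamma'(x)=\sum_{i\ge1}a_i(x-x^{i-1})=(1-x)\Big[\frac1{12}+\sum_{i\ge3}a_i(x+x^2+\dots+x^{i-2})\Big].$$
We have $a_i>0$ for $i\ge3$, and $a_i\sim1/(2i^2)$. So the bracket is positive and tends to infinity as $x\to1$. Hence $\gamma$ is decreasing, and $\gamma(x)/(1-x)^2\to\infty$ as $x\to1$.

For large $k$ this gives $k\gamma(x)\ge k\gamma(x_k)\ge2\ln k$. Therefore $|K|/D=O(1/k)$. ∎

## 4. The cost of an even set

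Let $S\subseteq[n]$ and $s=\min(|S|,n-|S|)$. Call $S$ *admissible* if

* **(A1)** $(1-4k/n)^s\le10^{-4}$, and
* **(A2)** $s\ge n/5$ in case $n>300k$.

For an even set $A$, let $q(A)$ be the proportion of triangles through $A$ whose other two members are odd. Call $A$ *weak* if $q(A)<0.49$, and *strong* otherwise.

**Lemma 7.** If $S$ is admissible, then there are $o(D)$ weak sets, and every $A\in\binom{[n]}{2k}\setminus\mathcal B_S^+$ has $q(A)\ge1/1300$.

*Proof.* A random triangle through $A$ is given by independent random $k$-sets $P\subseteq A$ and $R\subseteq[n]\setminus A$. Its other two members are odd exactly when $P\cup R$ is odd. So
$$\eta:=1-2q(A)=\kappa_k^{2k}(|A\cap S|)\,\kappa_k^N(|S\setminus A|).$$

Suppose that $A$ is weak, so that $\eta>0.02$. If $A$ meets both $S$ and its complement, the first factor is $o(1)$ by Lemma 4(b), a contradiction. Replacing $S$ by its complement if necessary, we may assume that $A\subseteq S$. Put $j=|S|-2k$ and $u=n-|S|$. Then $j+u=N$ and $|\eta|=|\kappa_k^N(\min(j,u))|$.

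Suppose that $u\le j$, so that $u=s$. Since $n(n-4k)\le N^2$, we have $(1-2k/N)^2\le1-4k/n$. Lemma 4(b) and (A1) then give
$$|\eta|\le(1-4k/n)^{s/2}+o(1)\le0.01+o(1),$$
a contradiction. Hence $j<u$, and Lemma 4(a) gives
$$0.02<\eta\le e^{-kj/(2N)}.\tag{6}$$
In particular $j<8N/k$. If $n>300k$, then (A2) gives $j\ge n/5-2k>n/6$, which is impossible for large $k$. So $n\le300k$ and $j<2400$.

Thus every weak set lies in a part of the partition $\{S,[n]\setminus S\}$ of size less than $2k+2400$. There are at most $2\binom{2k+2400}{2400}$ such sets. This is $o(D)$, since $D\ge\binom{2k}k$.

Finally, if $j\ge1$, then (6) gives $q(A)\ge(1-e^{-1/600})/2>1/1300$. If $j=0$, then $A=S$ and $\eta=(-1)^k$. In that case $k$ is even and $A\in\mathcal B_S^+$. ∎

## 5. Proofs of Theorems 1 and 2

Put $c=10^{-5}$. Let $\mathcal F$ be triangle-free with $\mu(\mathcal F)\ge\frac12-c\theta_n$. Given $S$, define the families of extra and missing sets by
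$$\mathcal E=\mathcal F\setminus\mathcal B_S,\qquad\mathcal M=\mathcal B_S\setminus\mathcal F.$$
Proposition 6 gives
$$|\mathcal M|-|\mathcal E|=|\mathcal B_S|-|\mathcal F|\le(c+o(1))D.\tag{7}$$

It suffices to find an admissible $S$ with
$$|\mathcal M|\le22cD.\tag{8}$$
Indeed, by Lemma 7, a set $A\in\mathcal F\setminus\mathcal B_S^+$ would lie in at least $D/2600$ triangles whose other two members are odd. Each of these triangles contains a member of $\mathcal M$, and no two of them share a member other than $A$. This would give $|\mathcal M|\ge D/2600>22cD$.

We proceed by induction on $n$.

### 5.1. The base case $n=4k$

Let $(A,B,C)$ be a uniformly random ordered triangle, and let $\chi_S(A)=(-1)^{|A\cap S|}$. We need the soundness of the linearity test on the middle slice. This is due to David, Dinur, Goldenberg, Kindler and Shinkar [2], and in the sharp form below to Larsen, Mittal, Richelson and Roy [7]. We include a short proof.

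**Lemma 8.** Let $n=4k$ and $0\le\varepsilon\le1/2$. If $g:\binom{[n]}{2k}\to\{\pm1\}$ satisfies $\mathbb E\,g(A)g(B)g(C)\ge1-\varepsilon$, then $\langle g,\chi_S\rangle\ge1-\varepsilon-o(1)$ for some $S$.

*Proof.* Let $S$ range over one set from each complementary pair. The $\chi_S$ are then the characters of the group of even-sized subsets of $[n]$. Put $\hat g(S)=\langle g,\chi_S\rangle$, with the inner product taken over $\binom{[n]}{2k}$. Put $\Lambda=2^{n-1}/\binom n{2k}\sim\sqrt{\pi k/2}$. Orthogonality of characters gives
$$\sum_S\hat g(S)^2=\Lambda,\qquad\sum_S\hat g(S)^3=\Lambda\theta_n\,\mathbb E\,g(A)g(B)g(C)\ge1-\varepsilon-o(1).$$

Write $\kappa=\kappa_{2k}^{4k}$. By (4), $\kappa(s+1)=-\frac s{n-s}\kappa(s-1)$. So $\kappa$ vanishes at odd arguments, $\kappa(2)<0$, and $|\kappa(s)|\le\kappa(4)=\frac3{(n-1)(n-3)}$ for $4\le s\le n/2$. Distinct characters therefore satisfy $\langle\chi_S,\chi_{S'}\rangle\le\kappa(4)$.

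Let $h=\sum_{\hat g(S)>0}\hat g(S)^2\chi_S$, and let
$$\Sigma=\langle g,h\rangle=\sum_{\hat g(S)>0}\hat g(S)^3\ge1-\varepsilon-o(1).$$
The coefficients of $h$ are nonnegative, so Cauchy–Schwarz gives
$$\Sigma^2\le\|h\|^2\le\sum_{\hat g(S)>0}\hat g(S)^4+\kappa(4)\Lambda^2\le\Sigma\max_S\hat g(S)+O(1/k).$$
Divide by $\Sigma$. ∎

Let $f=1_{\mathcal F}$ and $\alpha=\mu(\mathcal F)\ge\frac12-o(1)$. Let $T$ be the walk of Lemma 5 with $a=N=2k$. All its nontrivial eigenvalues are $o(1)$. The variable $X=f(A)+f(B)+f(C)$ never equals $3$, so
$$\Pr(X=1)=\mathbb E\,X(2-X)=3\alpha-6\langle f,Tf\rangle=3\alpha(1-2\alpha)+o(1)\le o(1).$$
(The proof of (1) in [4] uses only that $3\alpha-6\langle f,Tf\rangle\ge0$.)

For $g=1-2f$ we have $\mathbb E\,g(A)g(B)g(C)=1-2\Pr(X=1)$. Lemma 8 thus gives a set $S$ with $\mu(\mathcal E)+\mu(\mathcal M)=o(1)$. In particular $\mathcal B_S\ne\emptyset$, so $S\notin\{\emptyset,[n]\}$. Since $n=4k$, this makes $S$ admissible.

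Let $\mathcal G$ be the family of strong members of $\mathcal E$. Each $A\in\mathcal G$ lies in at least $0.49D/2$ triangles that contain a member of $\mathcal M$, so $T1_{\mathcal M}(A)\ge0.245$. Therefore
$$0.245\,\mu(\mathcal G)\le\langle1_{\mathcal G},T1_{\mathcal M}\rangle\le\mu(\mathcal G)\mu(\mathcal M)+o(1)\sqrt{\mu(\mathcal G)\mu(\mathcal M)}=o(1)\sqrt{\mu(\mathcal G)\mu(\mathcal M)}.$$
So $|\mathcal G|\le|\mathcal M|/2$. By (7) and Lemma 7, $|\mathcal M|\le|\mathcal G|+2cD$. Hence $|\mathcal M|\le4cD$, which proves (8).

### 5.2. The inductive step

Let $n>4k$. Averaged over $v\in[n]$, the density of $\mathcal F$ inside $\binom{[n]\setminus\{v\}}{2k}$ is $\mu(\mathcal F)$. After relabelling, $\mathcal F'=\mathcal F\cap\binom{[n-1]}{2k}$ therefore has density at least $\frac12-c\theta_n\ge\frac12-c\theta_{n-1}$.

By induction there is $S'\subseteq[n-1]$ for which all but at most two members of $\mathcal F'$ are odd. With $s'=\min(|S'|,n-1-|S'|)$, this implies
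$$\kappa_{2k}^{n-1}(s')\le2c\theta_{n-1}+4\Big/\binom{n-1}{2k}\le\theta_{n-1}.\tag{9}$$
A set containing $n$ has opposite parities with respect to $S'$ and $S'\cup\{n\}$. Choose $S\in\{S',S'\cup\{n\}\}$ so that $\mathcal F$ and $\mathcal B_S$ disagree on at most half of the sets containing $n$.

**The set $S$ is admissible.** Clearly $s\ge s'$. Put $y=1-4k/n$ and $y_1=1-4k/(n-1)$. By (9) and Lemma 4(b), $y_1^{s'}=o(1)$. Since $y-y_1=(1-y)/(n-1)$,
$$y^s\le y^{s'}\le y_1^{s'}+\frac{s'y^{s'-1}(1-y)}{n-1}\le y_1^{s'}+\frac1{n-1}=o(1).$$
This proves (A1).

Now suppose that $n>300k$ and $s'\le(n-1)/4$. Lemma 4(c) with $\omega=1/4$ gives $\kappa_{2k}^{n-1}(s')\ge16^{-k}$. But $\theta_{n-1}\le(8/300)^k<16^{-k}$ by (3), contradicting (9). So when $n>300k$ we have $s>(n-1)/4\ge n/5$, which is (A2).

**Few sets are missing.** Let $\mathcal G$ consist of the strong members of $\mathcal E$ that contain $n$. Split $\mathcal M$ into $\mathcal Z$, its members containing $n$, and $\mathcal M'$, the rest.

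At most two members of $\mathcal E$ avoid $n$, and only $o(D)$ are weak. Applying (7) to $\mathcal F$ and to $\mathcal F'$, and using $D_{n-1}\le D$, we get
$$|\mathcal M|\le|\mathcal G|+2cD,\qquad|\mathcal M'|\le2cD.\tag{10}$$

Consider the triangles that consist of a member of $\mathcal G$ and two odd sets. There are at least $0.49|\mathcal G|\frac D2$ of them. Each contains a member of $\mathcal M'$ or of $\mathcal Z$, and we count the two kinds separately.

A set avoiding $n$ lies in exactly $\frac12\binom{2k}k\binom{N-1}{k-1}=\frac kN\cdot\frac D2$ triangles whose union contains $n$. So at most $\frac12|\mathcal M'|\frac D2$ of our triangles contain a member of $\mathcal M'$.

For the second kind, identify the sets containing $n$ with the $(2k-1)$-subsets of $[n-1]$. Two of them lie in a common triangle exactly when they are adjacent in the walk $T$ of Lemma 5 with $a=2k-1$, and that triangle is then unique. The walk has degree $\binom{2k-1}k\binom Nk=D/2$. Its nontrivial eigenvalues lie in $[-o(1),\frac12+o(1)]$. Writing $J$ for the projection onto constants, we therefore have
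$$\big\|T-\tfrac14I-\tfrac34J\big\|\le\tfrac14+o(1).$$

Let $\ell$ and $z$ be the densities of $\mathcal G$ and $\mathcal Z$ among the sets containing $n$. These two families are disjoint. By the choice of $S$ we have $\ell+z\le\frac12$, and so $\sqrt{\ell z}\le\frac14$. Hence
$$\langle1_{\mathcal G},T1_{\mathcal Z}\rangle\le\tfrac34\ell z+\big(\tfrac14+o(1)\big)\sqrt{\ell z}\le\big(\tfrac7{16}+o(1)\big)\sqrt{\ell z}\le0.22(\ell+z).$$
So at most $0.22(|\mathcal G|+|\mathcal Z|)\frac D2$ of our triangles contain a member of $\mathcal Z$.

Combining the counts gives $0.49|\mathcal G|\le0.22(|\mathcal G|+|\mathcal Z|)+0.5|\mathcal M'|$, that is,
$$0.27|\mathcal G|\le0.22|\mathcal M|+0.28|\mathcal M'|.$$
Substituting (10) yields $0.05|\mathcal M|\le1.1cD$, which is (8).

Every requirement that $k$ be large was independent of $n$. This completes the induction.

### 5.3. Sharpness of Theorem 1

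Take $S$ with $|\mathcal B_S|=b(n,k)$, and take any $2k$-set $A\notin\mathcal B_S^+$. Add $A$ to $\mathcal B_S$, and delete one odd member from each triangle this creates. The resulting family $\mathcal F$ is triangle-free, has more than $\frac12\binom n{2k}-D/2$ members, and is not contained in $\mathcal B_S^+$.

Now let $U\notin\{S,[n]\setminus S\}$. We have $|\mathcal B_U|\le|\mathcal B_S|$ and $\mathcal B_S\triangle\mathcal B_U=\mathcal B_{S\triangle U}$. Lemma 4(a) and $\theta_n=o(k/n)$ then give
$$\mu(\mathcal B_S\setminus\mathcal B_U)\ge\tfrac12\mu(\mathcal B_{S\triangle U})\ge\tfrac14(1-e^{-k/n})>\theta_n.$$
So $|\mathcal F\setminus\mathcal B_U|>D/2>2$, and $\mathcal F\not\subseteq\mathcal B_U^+$. This completes the proof of Theorem 1. ∎

### 5.4. Proof of Theorem 2

Every exceptional pair has $\mathrm{ex}(n,k)\ge b(n,k)+1$, because $\mathcal B_S^+$ is triangle-free. So whenever $\mathrm{ex}(n,k)=b(n,k)$, the pair is not exceptional and the formula holds.

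By (1), this covers $3k\le n\le4k$. By [6], it also covers all but finitely many pairs with $k<k_0$. For those pairs the extremal families have the form $\mathcal B_S$, and they equal $\mathcal B_S^+$ by maximality.

Let $k\ge k_0$ and $n\ge4k$. An extremal family has density at least $1/2$, so by Theorem 1 it equals some $\mathcal B_S^+$. If $n>4k$, then $|\mathcal B_S^+|-|\mathcal B_S|$ is $1$ when $k$ is even and one part has size $2k$, and is $0$ otherwise. The formula follows. ∎

## 6. The exceptional pairs

Put $m=2k$, $p=m/n\le\frac12$, $u_s=\kappa_m^n(s)$ and $d_s=u_{s+1}-u_s$. Maximising $|\mathcal B_S|$ means minimising $u_s$ over $0\le s\le n/2$. The recurrence (4) becomes
$$(n-s)d_s-sd_{s-1}=-2mu_s.\tag{11}$$
Let $t=t(n)$ be the least $s$ with $d_s\ge0$. Since $d_0<0$ and $u_s=u_{n-s}$, we have $1\le t\le n/2$. By (11), $u_t<0$.

Let $\sigma=\sigma(p)=\frac12-\sqrt{p(1-p)}$, so that $4\sigma(1-\sigma)=(1-2p)^2$. The function $\sigma$ is decreasing, and its fixed point is $p_0=(2-\sqrt2)/4$. By (5),
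$$u_s<0\ \Longrightarrow\ s>\sigma n.\qquad\text{In particular,}\quad u_m<0\ \Longrightarrow\ p>p_0.\tag{12}$$

**Lemma 9.** Uniformly for $p_0\le p\le\frac12$, we have $t/n=\sigma+o(1)$. For large $k$ and $p$ in this range, the minimum of $u_s$ on $0\le s\le n/2$ is attained at $t$, and nowhere else except possibly at $t+1$.

*Proof.* The first statement is the classical location of the first Krawtchouk zero [8]; we recall the argument. By (12), $t>\sigma n$.

For the upper bound, note that $d_s=-2p\,w_s$, where $w_s=\kappa_{m-1}^{n-1}(s)$. Thus $w_s>0$ for $s<t$. By (4), the ratios $r_s=w_s/w_{s-1}$ satisfy
$$(n-1-s)r_{s+1}+s/r_s=n+1-2m\qquad(1\le s\le t-2).$$
Both terms on the left are positive. Hence $r_s\ge s/n$ and $r_{s+1}\le2$, and the AM–GM inequality gives
$$\frac{r_{s+1}}{r_s}\le\frac{(n+1-2m)^2}{4s(n-1-s)}.$$
Suppose that $t\ge(\sigma+2\varepsilon)n$ for a fixed $\varepsilon>0$. For $(\sigma+\varepsilon)n\le s\le t-2$ and large $k$, the last bound is at most a constant smaller than $1$ that depends only on $\varepsilon$. So $r_s$ decays geometrically over about $\varepsilon n$ steps while staying in $[\varepsilon,2]$. This is impossible for large $k$.

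For the second statement, put $\rho=\sqrt{\sigma/(1-\sigma)}\le\sqrt2-1$ and $v_i=u_{t+i}/u_t$. Since $u_t$ is a negative local minimum, $v_{-1}\le1$ and $v_1\le1$. For $s\in\{t,t+1,t+2\}$, the recurrence (4) reads
$$u_{s+1}=\frac{n-2m}{n-s}\,u_s-\frac s{n-s}\,u_{s-1},\qquad\frac{n-2m}{n-s}=2\rho+o(1),\quad\frac s{n-s}=\rho^2+o(1).$$
Consequently $v_1\ge2\rho-\rho^2-o(1)\ge\rho-o(1)$, and
$$v_2=2\rho v_1-\rho^2+o(1),\qquad v_3=3\rho^2v_1-2\rho^3+o(1).$$
Since $2\rho-\rho^2<0.657$ and $3\rho^2-2\rho^3<0.373$, both $v_2$ and $v_3$ lie in $[-o(1),0.66]$.

We control the later values with a discrete Sonin-type energy:
$$H_s=u_su_{s+1}+\frac{d_s^2}{4p}=(1-p)u_s^2+\frac{(d_s+2pu_s)^2}{4p}.$$
By (11),
$$H_s-H_{s-1}=-\frac{n-2s}{4m}(d_s+d_{s-1})^2\le0\qquad(1\le s\le n/2).$$
On $[p_0,\frac12]$ we have $1-p\ge\frac12$ and $4p(1-p)\ge\frac12$. So for $t+2\le s\le n/2$,
$$\frac{u_s^2}{u_t^2}\le\frac{H_{t+2}}{(1-p)u_t^2}\le2\big(|v_2v_3|+(v_2-v_3)^2\big)\le2(0.66)^2+o(1)<1.$$
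Thus $u_s>u_t$ in this range. For $s<t$ the same holds by the definition of $t$. ∎

**Proof of Theorem 3.** Fix a large even $k$, and write $K^n(s)=\binom nm\kappa_m^n(s)$. The generating function gives
$$2K^n(s)=K^{n+1}(s)+K^{n+1}(s+1).$$
Since $K^{n+1}$ is strictly decreasing on $\{0,\dots,t(n+1)\}$, the function $K^n$ is strictly decreasing on $\{0,\dots,t(n+1)-1\}$. Hence $t(n+1)\le t(n)+1$.

We have $t(4k)=2$, and $t(n)\to\infty$ as $n\to\infty$ by (12). So $t(n)=m$ for some $n\ge4k$. For this $n$ we have $u_m<0$, so $p>p_0$ by (12). Lemma 9 now shows that $u_m$ is the minimum. Thus $(n,k)$ is exceptional.

Conversely, let $(n,k)$ be exceptional. Then $n>4k$ by §5.4, and $u_m\le u_t<0$, so $p>p_0$. Lemma 9 gives $m\in\{t,t+1\}$, and therefore $p=\sigma(p)+o(1)$. Since $\sigma$ is decreasing, $p=p_0+o(1)$. That is, $n=2k/p=(8+4\sqrt2+o(1))k$. ∎

## 7. A remark on the biased version

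The paper [4] also treats sets $\mathcal F\subseteq\mathbb F_2^n$ with no solution of $x+y+z=0$ under the $p$-biased measure $\mu_p$. (We allow repetitions among $x,y,z$, as their hypergraph does.) Their bound is sharp for $\frac12\le p\le\frac23$, and it equals $\frac12$ for $p\le\frac12$.

In the range $p\le\frac12$ the exact maximum is
$$\frac{1-(1-2p)^n}2,$$
attained by the vectors of odd weight. To see this, sample from $\mu_p$ by first choosing $J\subseteq[n]$ according to $\mu_{2p}$ and then choosing a uniform element of $\mathbb F_2^J$. A sum-free set occupies at most half of the group $\mathbb F_2^J$, and none of it when $J=\emptyset$. The event $J=\emptyset$ has probability $(1-2p)^n$, which gives the bound.
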